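\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aa}{\mathrm{Area}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sig}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\title[Areas of iso-Delaunay tiles]{Bowman's area conjecture and a characterization of the Bouw--M\"oller surfaces}
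\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Delaunay triangulations of the affine images of a half-translation surface with marked points define a tessellation of the hyperbolic plane, introduced by Veech. We prove Bowman's conjecture that each of its tiles has area at most $\pi$. A single tile of area $\pi$ forces the surface to be commensurable to the torus with one marked point. We then study the infimum $\alpha$ of the areas of the tiles. It is positive exactly for Veech surfaces. Moreover, there is a constant $\eps_0>0$, independent of the genus, such that every surface with $\pi-\eps_0<\alpha<\pi$ is commensurable to a Bouw--M\"oller surface. The values of $\alpha$ in this interval are precisely the numbers $\pi(1-1/m-1/n)$ that it contains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Delaunay decompositions and tessellation of the upper half plane}
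Let $M$ be a compact connected half-translation surface, and $\Sig\subset M$ a non-empty finite set containing the cone points. An \emph{empty disc} is a locally isometric immersion of an open Euclidean disc into $M\setminus\Sig$. If at least three points of its boundary are sent to $\Sig$, their convex hull is a \emph{Delaunay cell}. These cells form the \emph{Delaunay decomposition} of $(M,\Sig)$, see \cite{MS91,BS07}.

For a point $z=x+\imath y$ of the upper half plane $\Hh$, let $M_z$ be the image of $M$ under the linear map $(u,v)\mapsto y^{-1/2}(u-xv,\,yv)$. Equivalently, we measure lengths on $M$ with the quadratic form
\[
Q_z(u,v)=|u-zv|^2/y .
\]

\begin{Definition}
Let $\tau$ be a triangulation of $M$ by saddle connections, with vertex set $\Sig$. If $\tau$ is the Delaunay decomposition of $(M_z,\Sig)$ for some $z$, the closure $P_\tau$ of the set of such $z$ is called a \emph{tile}. The family of all tiles is the \emph{iso-Delaunay tessellation} $\Dc(M,\Sig)$.
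\end{Definition}

Veech \cite{Vee11} and Bowman \cite{Bow09,Bow10} showed that $\Dc(M,\Sig)$ is a locally finite tessellation of $\Hh$ by convex polygons, possibly with ideal vertices, and that it can be used to compute Veech groups. It does not change under \emph{half-translation coverings}, that is, coverings of flat surfaces branched only over $\Sig$, in which the whole preimage of $\Sig$ is marked. We call two surfaces \emph{commensurable} if, after applying an element of $\GL^+(2,\R)$ to one of them, they have a common half-translation covering. For the torus $(\C/\Z^2,\{0\})$ one gets the Farey tessellation, whose tiles are ideal triangles.

In genus $g$ a tile has at most $6g-6+3|\Sig|$ sides, so the bound on its area given by Gauss--Bonnet grows with the topology. Bowman conjectured in \cite{Bow09} that the area never exceeds $\pi$. Nguyen \cite{Ng18} recalls this conjecture, and constructs a different tessellation $\Pi(M,\Sig)$ for which the bound holds because each tile lies in an ideal triangle. We prove the conjecture itself.

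\begin{Theorem}\label{thm:area}
For every half-translation surface with marked points $(M,\Sig)$, every tile of $\Dc(M,\Sig)$ has area at most $\pi$. Some tile has area $\pi$ if and only if the $\GL^+(2,\R)$-orbit of the orienting cover of $(M,\Sig)$ contains a translation covering of $(\C/\Z^2,\{0\})$.
\end{Theorem}

\begin{Remark}
Veech \cite[Th.~1.3]{Vee11} characterized the same surfaces as those whose whole tessellation is the Farey tessellation.
\end{Remark}

The proof starts from the cotangent formula. In the Klein model, this formula says that the affine functions which cut out a tile are barycentric coordinates with respect to points of the circle at infinity. We show that the ideal triangles have the largest area among all polygons with this property.

\subsection{Veech surfaces and the volume of Teichm\"uller curves}
The \emph{Veech group} $\G\subset\PSL(2,\R)$ consists of the derivatives of the orientation preserving affine automorphisms of $(M,\Sig)$. It permutes the tiles. When $\G$ is a lattice, $(M,\Sig)$ is a \emph{Veech surface} and $\Hh/\G$ is its Teichm\"uller curve. Summing Theorem~\ref{thm:area} over the orbits of tiles gives

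\begin{Corollary}
If $(M,\Sig)$ is a Veech surface, then
\[
\Aa(\Hh/\G)\leq \pi\sum_{P\in\Dc(M,\Sig)/\G}\frac1{\#\Stab_\G(P)},
\]
with equality if and only if $(M,\Sig)$ is commensurable to $(\C/\Z^2,\{0\})$.
\end{Corollary}

The areas of the tiles also detect the lattice property. Set
\[
\alpha(M,\Sig):=\inf\{\Aa(P),\ P\in\Dc(M,\Sig)\}\in[0,\pi].
\]
This number depends only on the commensurability class of $(M,\Sig)$.

\begin{Theorem}\label{thm:small}
The surface $(M,\Sig)$ is a Veech surface if and only if $\alpha(M,\Sig)>0$. For each $a>0$, a stratum of surfaces with marked points contains only finitely many $\GL^+(2,\R)$-orbits with $\alpha\geq a$.
\end{Theorem}

This is an analogue of the ``no small triangles'' criterion of Smillie and Weiss \cite{SW10}, with hyperbolic areas in place of flat ones. Its proof uses the theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM15}. The other two theorems of this paper do not.

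\subsection{Surfaces whose tiles are all large}\label{sec:intro:BM}
The surfaces of Bouw and M\"oller \cite{BM10}, which include those of Veech \cite{Vee89} and Ward \cite{Wa98}, have Veech groups commensurable to the $(m,n,\infty)$ triangle groups. We use their description by polygons, due to Hooper \cite{Ho13} and independently to Mukamel.

For $n\geq3$ and $a,b\geq0$ not both zero, let $S_n(a,b)$ be the equiangular $2n$-gon whose sides have lengths $a$ and $b$ alternately. It is inscribed in a circle, and it is a regular $n$-gon if $ab=0$. For $m\geq2$ put $b_k=\sin(k\pi/m)$. The translation surface $Y_{m,n}$ is made of the $m$ polygons $S_n(b_k,b_{k+1})$, $0\leq k<m$, placed so that their sides make angles in $\frac\pi n\Z$ with the horizontal. The $n$ sides of length $b_k$ of $S_n(b_{k-1},b_k)$ are glued by translations to the $n$ sides of length $b_k$ of $S_n(b_k,b_{k+1})$. The marked points are the vertices. For instance, $Y_{2,n}$ is the double regular $n$-gon.

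Our last result says that these are the only surfaces for which the inequality of Theorem~\ref{thm:area} is strict but nearly sharp on every tile.

\begin{Theorem}\label{thm:gap}\hfill
\begin{itemize}
\item[(i)] For $m,n\geq5$ we have $\alpha(Y_{2,n})=\pi(1-\frac2n)$ and $\alpha(Y_{m,n})=\pi(1-\frac1m-\frac1n)$.
\item[(ii)] There is an absolute constant $\eps_0>0$ with the following property. If $\alpha(M,\Sig)>\pi-\eps_0$, then $(M,\Sig)$ is commensurable to $(\C/\Z^2,\{0\})$ or to one of the surfaces in {\rm(i)}.
\end{itemize}
\end{Theorem}

\begin{Remark}\hfill
\begin{itemize}
\item[(i)] Nothing is assumed on the genus, the trace field or the Veech group of $(M,\Sig)$. The constant $\eps_0$ comes from a compactness argument for plane pentagons, and we have not computed it.
\item[(ii)] Tiles with two ideal vertices lead to regular polygons and Hecke groups, and are the subject of \cite{Vee11}. The general Bouw--M\"oller surfaces have tiles with only one ideal vertex.
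\end{itemize}
\end{Remark}

\section{Delaunay weights and barycentric coordinates}
From now on $\Aa(M)=1$, unless a different scale is specified.

\subsection{The Klein model}
Let $V$ be the three-dimensional space of real quadratic forms on $\R^2$, and $L\subset V$ the closed cone of non-negative forms. We identify the affine plane of forms of trace one with $\R^2$, by sending $(x_1,x_2)$ to $\frac12\big((1+x_1)u^2+2x_2uv+(1-x_1)v^2\big)$. Affine functions on this plane are the same as linear forms on $V$, and affine maps of the plane extend to endomorphisms of $V$.

The cone $L$ meets the plane in the closed unit disc $\ol\D$. Rescaling $Q_z$ identifies $\Hh$ with the Klein disc $\D$, whose area element is $(1-|x|^2)^{-3/2}dx_1dx_2$. The point $k\in\partial\Hh$ corresponds to the form of rank one which vanishes on the vectors of \emph{slope} $u/v=k$. Hyperbolic isometries act linearly on $V$. They preserve $L$ and the Lorentzian product given on the plane by $\langle x,x'\rangle=1-x\cdot x'$.

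\subsection{Weights}
Let $e$ be a side of a Euclidean triangle $T$, and let $a,b$ be the vectors from the opposite vertex to the endpoints of $e$. Define a linear form on $V$ by
\[
c_{T,e}(Q)=Q(a,b)/|\det(a,b)|,
\]
where $Q(a,b)$ is the associated bilinear form. Then $c_{T,e}(z):=c_{T,e}(Q_z)$ is the cotangent of the angle opposite to $e$ in the metric $Q_z$. All the forms $c_{T,e}$ lie in one $\SL(2,\R)$-orbit, so they have the same Lorentzian norm. If $e$ is horizontal and the other sides have slopes $k<k'$, then
\begin{equation}\label{eq:cot}
c_{T,e}(x+\imath y)=\frac{(x-k)(x-k')+y^2}{(k'-k)\,y}.
\end{equation}

Let $\tau$ be a triangulation of $(M,\Sig)$. An edge $e$ lies in two triangles $T,T'$, which are distinct because a triangle has no parallel sides. The \emph{weight} of $e$ is $w_e=c_{T,e}+c_{T',e}$. We use the standard criterion \cite{BS07,Bow10}: $\tau$ refines the Delaunay decomposition of $M_z$ if and only if $w_e(z)\geq0$ for all $e$, and then that decomposition is obtained by erasing the edges of weight zero.

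Let $\xi_e\in\partial\D$ be the slope of $e$, and put
\[
p_e=\tfrac12|e|^2w_e,\qquad \mu_e=\Aa(T)+\Aa(T').
\]
The next lemma is the cotangent formula for the Dirichlet energy (see \cite{PP93}), applied to linear functions.

\begin{Lemma}\label{lm:bary}
For every $x\in\R^2$ we have
\begin{equation}\label{eq:bary}
\sum_e p_e(x)=1,\qquad \sum_e p_e(x)\,\xi_e=x .
\end{equation}
Moreover $p_e(\xi_e)=\mu_e$, and $\sum_e w_e(z)Q_z(e)=4$ for every $z\in\Hh$.
\end{Lemma}
\begin{proof}
Let $\ell_e=\det(e,\cdot)$, so that $\ell_e^2=|e|^2\xi_e$. The three forms $\ell_e^2$ attached to the sides of a triangle $T$ are a basis of $V$. The linear form $c_{T,e}$ takes the value $2\Aa(T)$ on $\ell_e^2$ and vanishes on the other two. This gives $p_e(\xi_e)=\mu_e$, and $\sum_{e\subset T}c_{T,e}(Q)\ell_e^2=2\Aa(T)\,Q$. Summing over $T$ we obtain
\[
\sum_e w_e(Q)\,\ell_e^2=2Q\qquad\text{for all }Q\in V,
\]
which is \eqref{eq:bary}. For the last identity, put $Q=Q_z$ and take the trace with respect to $Q_z$.
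\end{proof}

In particular no $p_e$ vanishes identically. Thus the tiles are exactly those sets
\[
P_\tau=\{x\in\R^2,\ p_e(x)\geq0\text{ for all }e\}
\]
which have non-empty interior. By \eqref{eq:bary} they lie in $\ol\D$. We regard ideal vertices as points of the tile.

\begin{Corollary}\label{cor:cusp}
A point $\xi\in\partial\D$ belongs to $P_\tau$ if and only if every triangle of $\tau$ has a side of slope $\xi$.
\end{Corollary}
\begin{proof}
If every triangle has such a side, then all the numbers $c_{T,e}(\xi)$ are non-negative. Conversely, let $\xi\in P_\tau$. Since $\xi$ is an extreme point of $\ol\D$, \eqref{eq:bary} gives $p_e(\xi)=0$ whenever $\xi_e\neq\xi$. Hence $\sum_{\xi_e=\xi}\mu_e=1$. This sum is the total area of the triangles having a side of slope $\xi$.
\end{proof}

\subsection{Walls}
If $w_e$ vanishes somewhere in $\Hh$, its zero set is a geodesic, called the \emph{wall} of $e$. Let $R_e$ be the reflection in this wall.

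\begin{Lemma}\label{lm:wall}
Suppose that the edge $e$ common to $T$ and $T'$ has a wall. Then $R_e$ exchanges the slopes of opposite sides of the quadrilateral $T\cup T'$. The geodesic from $\xi_e$ to $R_e\xi_e$ strictly separates the slopes of the other two sides of $T$.
\end{Lemma}
\begin{proof}
Make $e$ horizontal, with $T$ above it. Let $a<b$ be the slopes of the right and left sides of $T$, and $c<d$ those of the left and right sides of $T'$. Choose $t,t'>0$ with $t+t'=1$ and $t(b-a)=t'(d-c)$. By \eqref{eq:cot}, $yw_e$ is a positive multiple of
\[
t(x-a)(x-b)+t'(x-c)(x-d)+y^2=(x-x_0)^2+y^2-r,
\]
where $x_0=ta+t'd=tb+t'c$ and $r=tt'(d-a)(b-c)$. As the wall exists, $r>0$. The numbers $d-a$ and $b-c$ have positive sum, so both are positive, and $a<x_0<b$. Finally $R_e(\infty)=x_0$ and $(a-x_0)(c-x_0)=(b-x_0)(d-x_0)=r$.
\end{proof}

Let $s$ be a side of a tile $P_\tau$, lying on a geodesic $\gamma$. Two edges of the same triangle cannot both have wall $\gamma$. Indeed, five distinct points would then be concyclic for every metric in $s$, whereas five points of an ellipse determine it. So the edges with wall $\gamma$ are diagonals of quadrilaterals with disjoint interiors. We say that the triangles in these quadrilaterals are \emph{flipped across $s$}.

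Replace each of these diagonals by the other one, to get a triangulation $\tau'$ with weights $w'_e$. The weight of a new diagonal has sign opposite to that of the old one. For the other edges, $w'_e=w_e$ on $\gamma$ by the inscribed angle theorem. Therefore $P_{\tau'}$ is a tile which lies on the other side of $\gamma$ and has $s$ as a side.

\begin{Lemma}\label{lm:reflect}
Let $R$ be the reflection in $\gamma$, and let $e$ be a common edge of $\tau$ and $\tau'$. If both triangles of $\tau$ containing $e$ are flipped across $s$, then $w'_e=w_e\circ R$.
\end{Lemma}
\begin{proof}
Let $T\in\tau$ and $T^*\in\tau'$ be the triangles on one side of $e$. The forms $c_{T,e}$ and $c_{T^*,e}$ agree on the plane of $V$ spanned by $\gamma$, and they have the same norm. So they are equal or differ by $R$. They are not equal, by \eqref{eq:cot}, because a triangle on a given side of $e$ is determined by the slopes of its other two sides. Now add the contributions of the two sides of $e$.
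\end{proof}

\section{Area of the tiles}\label{sec:area}
In this section a \emph{polygon} is a compact convex polygon of $\R^2$ with non-empty interior, and areas are hyperbolic. For $p\in V^*$ and $\xi\in V$, let $p\otimes\xi$ denote the endomorphism $x\mapsto p(x)\xi$.

\begin{Definition}
A polygon $P$ is \emph{admissible} if there is a finite decomposition
\begin{equation}\label{eq:adm}
\Id_V=\sum_i p_i\otimes\xi_i,\qquad\text{with $\xi_i\in\ol\D$ and $p_i\geq0$ on $P$.}
\end{equation}
\end{Definition}

Given \eqref{eq:adm}, the set where all the $p_i$ are non-negative lies in the convex hull of the $\xi_i$. It is therefore an admissible polygon between $P$ and $\ol\D$. Admissibility is invariant under hyperbolic isometries. Triangles in $\ol\D$ are admissible, and so are tiles by Lemma~\ref{lm:bary}. We will prove

\begin{Proposition}\label{prop:adm}
An admissible polygon has area at most $\pi$, with equality only if it is an ideal triangle. It is contained in an admissible polygon which has at most five sides and a decomposition \eqref{eq:adm} with at most five terms.
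\end{Proposition}

\begin{Remark}\hfill
\begin{itemize}
\item[(i)] An admissible polygon need not lie in an ideal triangle. The square $[-\frac12,\frac12]^2$ is admissible, with the functions $\frac14(1\pm2x_1)$, $\frac14(1\pm2x_2)$ and the points $(\pm1,0)$, $(0,\pm1)$. A triangle containing it has Euclidean area at least $2$, and so does not fit in $\ol\D$.
\item[(ii)] Our use of an extremal ellipse and its contact points is modelled on John's theorem, as applied by Ball \cite{Ba91}. A condition analogous to \eqref{eq:adm}, for ellipsoids, occurs in the study of separable quantum states \cite{JPJR14}.
\end{itemize}
\end{Remark}

\subsection{Ideal vertices and continuity of the area}

\begin{Lemma}\label{lm:ideal}
An admissible polygon which meets $\partial\D$ is contained in a triangle of $\ol\D$.
\end{Lemma}
\begin{proof}
Let $\xi\in P\cap\partial\D$. In \eqref{eq:adm} we have $p_i(\xi)=0$ whenever $\xi_i\neq\xi$. Merge the terms with $\xi_i=\xi$ into one. The polygon $\bigcap_i\{p_i\geq0\}$ is then the intersection of one half plane with a convex cone of apex $\xi$. Being bounded, it is a triangle.
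\end{proof}

A hyperbolic triangle of inradius $r$ has area at most $6r$. Indeed, it is the union of six right triangles with a leg of length $r$, and each of these has area at most $\arctan\sinh r\leq r$.

\begin{Lemma}\label{lm:cont}
Let $(P_k)$ be admissible polygons with a bounded number of sides, converging to a polygon $P$ for the Euclidean Hausdorff distance. Then $\Aa(P_k)\to\Aa(P)$.
\end{Lemma}
\begin{proof}
We first claim that if an admissible polygon contains two hyperbolic discs of radius $r$ with centers at distance $2d$, then $\tanh r\leq e^{-d}$. Put the centers at $(\pm a,0)$, with $a=\tanh d$. The polygon contains the rectangle $[-a,a]\times[-b,b]$, where $b=\tanh r/\cosh d$. So it contains the image of $\ol\D$ under $\Phi(x_1,x_2)=(-ax_1,-bx_2)$. Taking traces on $V$,
\[
1-a-b=\Tr\,\Phi=\sum_ip_i(\Phi\xi_i)\geq0,
\]
which is the claim.

It suffices to prove the lemma along subsequences for which the vertices converge. Cut $P_k$ into triangles from one vertex. If a triangle has a non-degenerate limit, its angles converge, and hence so does its area. Suppose that a triangle has a degenerate limit but area bounded below. It contains a hyperbolic disc of fixed radius. By the claim, this disc stays at bounded distance from a fixed disc in the interior of $P$. This contradicts the degeneracy.
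\end{proof}

\subsection{An inscribed ellipse}

\begin{Lemma}\label{lm:ellipse}
Let $P$ be an admissible polygon which is not contained in a triangle of $\ol\D$. Then there are $\Phi\in\GL(V)$, points $\xi_1,\dots,\xi_5\in\partial\D$ and numbers $c_1,\dots,c_5\geq0$ such that $\Phi(L)$ is the cone over a closed ellipse $E\subset\D$,
\begin{equation}\label{eq:john}
\Phi=\sum_{i=1}^5c_i\,\langle\cdot,\xi_i\rangle\otimes\xi_i,
\end{equation}
and $P$ is contained in
\[
P(\xi):=\{x\in\R^2,\ \langle\Phi^{-1}x,\xi_i\rangle\geq0\text{ for all }i\}.
\]
\end{Lemma}
\begin{proof}
Fix $o\in\mathrm{int}(P)$. Let $K(P)\subset\mathrm{End}(V)$ be the convex cone generated by the $p\otimes\xi$ with $\xi\in\ol\D$, $p\geq0$ on $P$ and $p(o)=1$. These generators form a compact subset of an affine hyperplane which misses $0$, so $K(P)$ is closed.

Let $H_t$ be the homothety of center $o$ and ratio $t$. The polygon $H_tP$ is admissible if and only if $H_t\in K(P)$. There is thus a largest $t\geq1$ with this property, and we replace $P$ by $H_tP$. By Lemma~\ref{lm:ideal} we still have $P\subset\D$. Now $\Id$ lies on the boundary of $K(P)$. A supporting hyperplane gives an endomorphism $\Phi\neq0$ with $\Tr\,\Phi=0$ and $p(\Phi\xi)\geq0$ for all generators. Hence $\Phi(L)$ lies in the cone over $P$.

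Suppose that $\Phi$ has rank at most two. Then $\Phi=\varphi\otimes x+\psi\otimes x'$, where $x,x'\in P$ and the forms $\varphi,\psi$ are non-negative on $L$ and not both zero. Since $x,x'\in\D$, we get $\Tr\,\Phi=\varphi(x)+\psi(x')>0$, a contradiction. So $\Phi$ is invertible, and $\Phi(L)$ is the cone over an ellipse $E\subset P$.

Take a decomposition \eqref{eq:adm} for $P$. After splitting its terms, we may assume $\xi_i\in\partial\D$ and $p_i\neq0$. From $0=\Tr\,\Phi=\sum p_i(\Phi\xi_i)$ we see that $p_i\circ\Phi$, which is non-negative on $L$, vanishes at $\xi_i$. Thus $p_i\circ\Phi=c_i\langle\cdot,\xi_i\rangle$ with $c_i>0$. This gives \eqref{eq:john} and $P\subset P(\xi)$, except that there may be more than five terms. The entries of $\langle\cdot,\xi\rangle\otimes\xi$ are trigonometric polynomials of degree at most two in $\xi\in\partial\D$, so these operators lie in a space of dimension five. By Carath\'eodory's theorem for cones, five of the points $\xi_i$ suffice, with new coefficients. Discarding the others can only enlarge $P(\xi)$.
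\end{proof}

Conversely, fix such a $\Phi$. Every solution of \eqref{eq:john} with $c_i\geq0$ gives a decomposition \eqref{eq:adm}, with $p_i=c_i\langle\Phi^{-1}\cdot,\xi_i\rangle$. So $P(\xi)$ is an admissible polygon. It is circumscribed about $E$, with contact points represented by the $\Phi\xi_i$.

\subsection{Quadrilaterals and pentagons}

\begin{Lemma}\label{lm:quad}
If \eqref{eq:john} holds with exactly four distinct points and positive coefficients, then $\Aa(P(\xi))<\pi$.
\end{Lemma}
\begin{proof}
Number the $\xi_i$ cyclically. The sides of the quadrilateral $P(\xi)$ come in the same cyclic order, so the linear relation between $p_1,\dots,p_4$ has alternating signs. After rescaling by positive factors we can write
\[
\Id=\sum_i n_i\otimes v_i,\qquad n_1+n_3=n_2+n_4,
\]
with $n_i\in\R_+p_i$ and $v_i\in\R_+\xi_i$. At the vertex $n_{i+2}=n_{i+3}=0$ we have $n_i=n_{i+1}$, so this vertex is represented by $v_i+v_{i+1}$. Thus $P(\xi)$ is obtained from the ideal quadrilateral $\xi_1\xi_2\xi_3\xi_4$, of area $2\pi$, by removing a triangle at each corner. We must show that the four corners have total area greater than $\pi$.

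Write $v_i=\ell_i^2$, with $\ell_i$ a linear form on $\R^2$, and let $\lambda_{ij}=|\det(\ell_i,\ell_j)|$. Put
\[
(a,b,c,d)=(\lambda_{12},\lambda_{23},\lambda_{34},\lambda_{41}),\qquad f=\lambda_{13},\qquad g=\lambda_{24},\qquad S=a+b+c+d.
\]
The Pl\"ucker relation reads $fg=ac+bd$. To compute the corner at $\xi_1$, use $\SL(2,\R)$ to arrange that $\ell_1=v$, $\ell_2=a(u-k_2v)$ and $\ell_4=d(u-k_4v)$. In $\Hh$ this corner has vertices $\infty$, $k_2+\imath/a$ and $k_4+\imath/d$. A triangle with vertices $\infty$, $x+\imath y$, $x'+\imath y'$ has area $2\arctan\frac{|x-x'|}{y+y'}$. Since $g=ad|k_2-k_4|$, the corner has area $2\arctan\frac g{d+a}$.

By strict subadditivity of $\arctan$, the total area of the corners therefore exceeds
\[
2\arctan\frac{gS}{(d+a)(b+c)}+2\arctan\frac{fS}{(a+b)(c+d)} .
\]
This is at least $\pi$ as soon as the product of the two arguments is at least $1$. That follows from the identity
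\[
(ac+bd)S^2-(a+b)(b+c)(c+d)(d+a)=S\big(ac(a+c)+bd(b+d)\big)-(ac-bd)^2,
\]
whose right hand side is at least $4(ac)^2+4(bd)^2-(ac-bd)^2>0$.
\end{proof}

\begin{Lemma}\label{lm:roll}
Let $P\subset\D$ be a polygon circumscribed about an ellipse $E$. Move one side among the tangents to $E$, keeping the lines of the other sides fixed. Then the area does not have a local maximum at $P$.
\end{Lemma}
\begin{proof}
Apply an isometry so that the contact point is $0$, the side is $[-t',t]\times\{0\}$, and $P$ lies above it. The adjacent sides lie on lines $x_1=t+qx_2$ and $x_1=-t'-q'x_2$. Let $\rho$ be the Euclidean radius of curvature of $E$ at $0$. The nearby tangents are $x_2=sx_1-\rho s^2/2+O(s^3)$.

The area density equals $h(x_1)+O(x_2^2)$, where $h(x_1)=(1-x_1^2)^{-3/2}$. So the area changes by
\[
-s\int_{-t'}^{t}x_1h(x_1)\,dx_1+\frac{s^2}2\Big(\rho\int_{-t'}^{t}h(x_1)\,dx_1-q\,t^2h(t)-q'\,t'^2h(t')\Big)+O(s^3).
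\]
The terms with $q$ and $q'$ come from the small triangles at the two ends of the side. If $t\neq t'$, the first order term is non-zero. If $t=t'$, the coefficient of $s^2$ is
\[
\tfrac12\,t\,h(t)\,\big(2\rho(1-t^2)-t(q+q')\big).
\]

Let $2W$ be the Euclidean length of the longest horizontal chord of $E$. We claim that
\[
t(q+q')=\rho\,(1-t^2/W^2).
\]
For a circle this is the formula for $\cot(2\arctan(t/W))$. In general, some linear map fixing the horizontal axis pointwise takes $E$ to a circle. It preserves $t$ and $W$, and multiplies $\rho$ and $q+q'$ by the same factor. This proves the claim. As $E\subset\D$, we have $W<1$, and therefore
\[
2\rho(1-t^2)-t(q+q')=\rho\,(1-2t^2+t^2/W^2)>\rho\,(1-t^2)>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:adm}}
\begin{proof}
If $P$ lies in a triangle of $\ol\D$, there is nothing to prove. Otherwise Lemma~\ref{lm:ellipse} gives the last assertion. Keep $\Phi$ fixed, and consider all the solutions $(\xi_i,c_i)_{i\leq5}$ of \eqref{eq:john} with $c_i\geq0$. They form a compact set, since evaluating \eqref{eq:john} at the center of $\D$ determines $\sum c_i$. The polygon $P(\xi)$ lies between $E$ and $\ol\D$ and depends continuously on $\xi$. By Lemma~\ref{lm:cont} its area attains a maximum.

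Consider any maximizer. Discard the points with zero coefficient and merge repeated points. By maximality the polygon does not change. Suppose that five points remain and that $P(\xi)\subset\D$. The five operators $\langle\cdot,\xi_i\rangle\otimes\xi_i$ are linearly independent, by trigonometric interpolation. So \eqref{eq:john} keeps a positive solution when $\xi_1$ is moved slightly, contradicting Lemma~\ref{lm:roll}.

Hence every maximizer meets $\partial\D$, or is a triangle, or is as in Lemma~\ref{lm:quad}. By Lemmas~\ref{lm:ideal} and~\ref{lm:quad}, it is an ideal triangle or has area less than $\pi$. Thus $\Aa(P)\leq\pi$. In case of equality $P$ would itself be a maximizer, hence an ideal triangle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:area}}
\begin{proof}
The bound follows from Lemma~\ref{lm:bary} and Proposition~\ref{prop:adm}. If $P_\tau$ has area $\pi$, it is an ideal triangle, and we may assume that its vertices are $0,1,\infty$. Pass to the orienting cover. By Corollary~\ref{cor:cusp}, the sides of every triangle of $\tau$ have slopes $0,1,\infty$. So every triangle is half of a square, and adjacent triangles have the same size. Erasing the edges of slope $1$ tiles the surface by equal squares with vertex set $\Sig$, which gives the covering. Conversely, a covering of $(\C/\Z^2,\{0\})$ has the Farey tessellation.
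\end{proof}

\section{Tiles and cylinders}
Passing to the orienting cover changes neither the tessellation nor the lattice property, and it is finite-to-one on each stratum. In the rest of the paper we may therefore assume that $M$ is a translation surface. Cylinders are maximal cylinders of $M\setminus\Sig$.

\subsection{Tiles near a cylinder direction}

\begin{Lemma}\label{lm:strip}
If $M$ has a horizontal cylinder $C$ of circumference $\ell$ and height $h$, then every tile lies in a vertical strip of $\Hh$ of width $2\ell/h$.
\end{Lemma}
\begin{proof}
Let $P_\tau$ be a tile. Some edge $e$ of $\tau$ contains a segment $e_0$ which crosses $C$. Let $k$ be its slope, let $z=x+\imath y\in P_\tau$, and use the coordinates $(u-xv,yv)$. Then $e$ is a chord of an empty disc. The horizontal lines through the ends of $e_0$ cut the closed disc in two segments, possibly reduced to points, whose midpoints lie on one vertical line. These segments run along the boundary of $C$ and have no point of $\Sig$ in their interiors, so they have length at most $\ell$. The horizontal extent $|k-x|h$ of $e_0$ is thus at most $\ell$.
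\end{proof}

Suppose that $M$ is a union of horizontal cylinders. Let $Z\subset\R$ be the set of slopes of the segments which cross one cylinder, from the midpoint of a saddle connection on its bottom to the midpoint of one on its top. A cylinder of circumference $\ell$ and height $h$ contributes a non-empty finite union of cosets of $(\ell/h)\Z$.

\begin{Lemma}\label{lm:cusp}
For each component $I$ of $\R\setminus Z$ there is a tile $P_I$ which lies in the vertical strip over $\ol I$ and contains all sufficiently high points of that strip. Moreover $\Aa(P_I)=O(|I|^{1/2})$ as $|I|\to0$.
\end{Lemma}
\begin{proof}
Let $x\in I$. In the universal cover of each cylinder, order the boundary saddle connections by the value of $u-xv$ at their midpoints. This order does not depend on $x\in I$. It defines a triangulation of the cylinder whose successive triangles have these saddle connections as bases. Together these give a triangulation $\tau$ of $M$.

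Let $e$ be the edge between two successive triangles in a cylinder of height $h$, and let $(\Delta u,\Delta v)$ be the vector from the midpoint of the first base to that of the second. Then
\[
w_e(x+\imath y)=2(\Delta u-x\Delta v)/(hy).
\]
Indeed, in any metric $\frac12|e|w_e$ is the signed distance between the two circumcenters, and these lie on the perpendicular bisectors of the bases. So the non-horizontal edges have positive weights over $I$. At each endpoint $x_0$ of $I$, one of these weights changes sign. By \eqref{eq:cot}, the horizontal edges have positive weights when $x\in\ol I$ and $y$ is large. This proves the first assertion, with $P_I=P_\tau$.

An edge $e$ whose weight changes sign at $x_0$ is a diagonal of a trapezoid with bases of lengths $\ell_1,\ell_2$. We have $w_e=2|x-x_0|/y$ on $P_I$, and the slope of $e$ differs from $x_0$ by $(\ell_1+\ell_2)/2h$. There are finitely many possibilities for $\ell_1,\ell_2,h$. So for $|I|$ small we have $Q_z(e)\geq c/y$ on $P_I$, with $c>0$ independent of $I$. Lemma~\ref{lm:bary} gives $w_e(z)Q_z(e)\leq4$, that is, $y^2\geq c|x-x_0|/2$ on $P_I$. Integrating $dx\,dy/y^2$ gives the bound.
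\end{proof}

\begin{Proposition}\label{prop:parab}
If $\alpha(M,\Sig)>0$, then every cylinder direction is fixed by a parabolic element of $\G$.
\end{Proposition}
\begin{proof}
Make the direction horizontal, and let $W$ be the width given by Lemma~\ref{lm:strip}. The part of a tile above the height $Y=2W/\alpha$ has area at most $\alpha/2$. So every tile meeting the ray $\imath[Y,\infty)$ meets the compact segment $[-W,W]+\imath Y$. There are finitely many such tiles, hence one of them has $\infty$ as a vertex. By Corollary~\ref{cor:cusp}, all the triangles of its triangulation have a horizontal side. Gluing them along the other sides decomposes $M$ into horizontal cylinders.

If two of these cylinders had incommensurable moduli, then $\R\setminus Z$ would have arbitrarily short components, and Lemma~\ref{lm:cusp} would give $\alpha=0$. So the moduli are commensurable, and a product of powers of the Dehn twists in the cylinders is affine.
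\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
\begin{proof}
Let $(M,\Sig)$ be a Veech surface. The cusps of $\G$ are periodic directions \cite{Vee89}. By Lemma~\ref{lm:cusp}, a horoball at each cusp is covered by finitely many orbits of tiles. The rest of $\Hh/\G$ is compact. So there are finitely many orbits of tiles, and $\alpha>0$.

Now fix a stratum and $a>0$, and let $\mathcal N$ be the set of its surfaces of area one with $\alpha\geq a$. This set is $\SL(2,\R)$-invariant. It is also closed. Indeed, a triangulation persists on nearby surfaces, its tile varies continuously in $\ol\D$, and by Lemma~\ref{lm:cont} the condition that this tile has area less than $a$ is open.

By \cite{EMM15}, a closed $\SL(2,\R)$-invariant set of surfaces of area one in a stratum is a finite union of affine invariant submanifolds, each of which is the support of an ergodic invariant probability measure in the Lebesgue class. (The case of marked points reduces to the usual one by taking branched covers.)

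Every surface has cylinders in at least two directions \cite{Ma86}. By Proposition~\ref{prop:parab}, the Veech group of a surface in $\mathcal N$ contains two non-commuting parabolic elements, hence a hyperbolic one. A pseudo-Anosov mapping class determines the $\SL(2,\R)$-orbit on which it is affine, so $\mathcal N$ is a countable union of orbits. Each of the finitely many submanifolds is therefore a single orbit with a finite invariant measure, that is, the orbit of a Veech surface.
\end{proof}

\begin{Remark}
Gottlieb Fenves \cite{GF26} has recently shown that a surface whose cylinder directions are all parabolic is a Veech surface. With Proposition~\ref{prop:parab}, this gives another proof that $\alpha>0$ implies the lattice property.
\end{Remark}

\section{Tessellations with large tiles}

\subsection{Stability of the area bound}
Let $P_\tau$ be a tile. For each triangle $T\in\tau$ there is a unique point of $\Hh$ at which $T$ is equilateral. We call $T$ \emph{regular} for $\tau$ if this point lies in the interior of $P_\tau$, and each of the three neighbors of $T$ has area at least $\Aa(T)/2$.

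\begin{Proposition}\label{prop:stab}
There is an absolute constant $\eps_0\in(0,\pi/8)$ such that, if $\Aa(P_\tau)>\pi-\eps_0$, then the regular triangles of $\tau$ have total area at least $9/10$.
\end{Proposition}
\begin{proof}
Consider any sequence of surfaces and tiles $P_k=P_{\tau_k}$ with $\Aa(P_k)\to\pi$. It suffices to show that, along a subsequence, the area of the regular triangles tends to $1$.

\medskip\noindent\emph{Step 1: the tiles converge.}
Enclose $P_k$ in an admissible polygon $P'_k$ with at most five sides and five terms, as in Proposition~\ref{prop:adm}. For large $k$, $P'_k$ contains a triangle of area at least $1$, hence a hyperbolic disc of radius $1/6$. Use $\SL(2,\R)$ to center this disc at $0$. The five affine functions are non-negative on this disc and have sum $1$, so they remain bounded. Along a subsequence, $P'_k$ therefore converges to an admissible polygon $\Delta$. By Lemma~\ref{lm:cont} and Proposition~\ref{prop:adm}, $\Delta$ is an ideal triangle.

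Since $\Aa(P'_k\setminus P_k)\to0$, we also have $P_k\to\Delta$. After one more isometry, the vertices $v_1,v_2,v_3$ of $\Delta$ are equally spaced on $\partial\D$. Let $\beta_1,\beta_2,\beta_3$ be the barycentric coordinates of $\Delta$.

\medskip\noindent\emph{Step 2: most walls converge.}
Choose $x^k_j\in P_k$ with $x^k_j\to v_j$. For an edge $e$ of $\tau_k$ put
\[
D_e=\sum_{j=1}^3p_e(x^k_j)\,|\xi_e-v_j|^2\geq0 .
\]
By \eqref{eq:bary}, $\eta_k^2:=\sum_eD_e=\sum_j(2-2\,x^k_j\cdot v_j)$ tends to $0$. Call $e$ \emph{good} if $D_e\leq\eta_k\mu_e$. The sum of $\mu_e$ over the other edges is at most $\eta_k$. So the triangles with three good edges have total area at least $1-\eta_k$.

Take any sequence of good edges $e\in\tau_k$ such that $\xi_e$ converges, say to $\xi$. The affine function $q=p_e/\mu_e$ satisfies $q(\xi_e)=1$, and $q(x^k_j)\to0$ for every $j$ with $v_j\neq\xi$. Hence $\xi=v_i$ for some $i$, and $q\to\beta_i$. Thus $e$ has a wall for large $k$, which tends to the side of $\Delta$ opposite to $v_i$. The chord from $\xi_e$ to $R_e\xi_e$ tends to the diameter through $v_i$.

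\medskip\noindent\emph{Step 3: most triangles are regular.}
Take any sequence of triangles $T\in\tau_k$ with three good edges, and pass to a subsequence along which their slopes converge. The limits are vertices of $\Delta$, and we claim that they are distinct.

If exactly two slopes have the same limit, let $e$ be the third edge. If all three have the same limit, they lie in a short arc, and we let $e$ be an edge whose slope is not the middle one. In both cases, for large $k$ the other two slopes lie on the same side of the chord from $\xi_e$ to $R_e\xi_e$. This contradicts Lemma~\ref{lm:wall}.

So the slopes of $T$ tend to $v_1,v_2,v_3$, and the point at which $T$ is equilateral tends to $0$. By Lemma~\ref{lm:wall} and Step~2, the slopes of each neighbor of $T$ also tend to $v_1,v_2,v_3$. A neighbor shares a side with $T$, so the ratio of their areas tends to $1$. Consequently, for large $k$ every triangle with three good edges is regular.
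\end{proof}

\subsection{Reflections}

\begin{Proposition}\label{prop:refl}
Suppose that $\alpha(M,\Sig)>\pi-\eps_0$. Then every tile is a triangle with at least one ideal vertex, and the reflection in any side of any tile preserves $\Dc(M,\Sig)$.
\end{Proposition}
\begin{proof}
Let $s$ be a common side of two tiles $P_\tau$ and $P_{\tau'}$. A triangle which is not flipped across $s$ belongs to both $\tau$ and $\tau'$. It cannot be regular for both, since the tiles have disjoint interiors. By Proposition~\ref{prop:stab}, the triangles flipped across $s$ have total area at least $4/5$. On the other hand, a triangle of $\tau$ has three edges, so it is flipped across at most three sides of $P_\tau$. If $P_\tau$ has $N$ sides, we get $4N/5\leq3$. Hence $N=3$.

Let $s'$ be another side of $P_\tau$. The regular triangles of $\tau$ which are flipped across both $s$ and $s'$ have total area at least $1-\frac1{10}-\frac25=\frac12$. Each of them has one edge whose wall contains $s'$, and a neighbor across that edge. These neighbors are distinct, so their total area is at least $\frac14>\frac15$. One of them is therefore flipped across $s$.

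We have found an edge whose wall contains $s'$, and whose two triangles are flipped across $s$. Let $R$ be the reflection in $s$. By Lemma~\ref{lm:reflect}, $P_{\tau'}$ lies in the image under $R$ of the half plane which contains $P_\tau$ and has $s'$ on its boundary. This holds for both choices of $s'$, and trivially for $s$. So $P_{\tau'}\subset R(P_\tau)$, and equality holds by symmetry.

Adjacent tiles are thus mirror images of each other. It follows that any isometry which takes a tile to a tile preserves the tessellation, and that all tiles are congruent.

Finally, make some cylinder horizontal, and let $W$ be the width given by Lemma~\ref{lm:strip}. If the tiles were compact, of diameter $d$, a tile containing $\imath y$ would have area at most $We^d/y$. This is absurd for large $y$.
\end{proof}

\section{Bouw--M\"oller surfaces}

\subsection{Surfaces of type $(m,n)$}
We say that $(M,\Sig)$ has \emph{type $(m,n)$} if it is glued side to side from polygons $S_n(a,b)$, with vertex set $\Sig$, in such a way that
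\begin{equation}\label{eq:rule}
a+c=2b\cos(\pi/m)
\end{equation}
whenever $S_n(a,b)$ and $S_n(b,c)$ are glued along a side of length $b$. The surface $Y_{m,n}$ has type $(m,n)$. Type $(2,n)$ means that all the polygons are regular $n$-gons.

\begin{Lemma}\label{lm:type}
A surface of type $(m,n)$ is commensurable to $Y_{m,n}$.
\end{Lemma}
\begin{proof}
Walk from polygon to polygon, always leaving by a side adjacent to the side of entry. The lengths of the sides crossed satisfy $b_{k-1}+b_{k+1}=2b_k\cos(\pi/m)$. Such a sequence cannot stay positive, so we reach a regular $n$-gon. After a similarity, it is a translate of the first polygon of $Y_{m,n}$.

Consider all pairs formed by a polygon of $M$ and a polygon of $Y_{m,n}$ which are translates of each other. By \eqref{eq:rule}, a polygon and one of its sides determine the neighbor across that side, as a subset of the plane. So the two neighbors across corresponding sides form another such pair. Take one polygon for each pair and glue them accordingly. Any component of the resulting surface is a translation covering of both $M$ and $Y_{m,n}$.
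\end{proof}

Suppose that a surface is glued from polygons $S_n(a,b)$ whose sides make angles in $\frac\pi n\Z$ with the horizontal. Each polygon is symmetric about the vertical line through its center. Its horizontal diagonals cut it into \emph{pieces} with this axis of symmetry. A piece is either an isosceles trapezoid or a \emph{tip}, that is, an isosceles triangle with base angles $\pi/n$ at the top or bottom of a regular $n$-gon.

The distance from the center of $S_n(a,b)$ to a side of length $b$ is $(a+b\cos\frac\pi n)/(2\sin\frac\pi n)$. Let $e$ be a non-horizontal side of length $b$ and height $h$, common to $S_n(a,b)$ and $S_n(b,c)$. Then the axes of the two pieces containing $e$ are at distance $h\delta_e$, where
\begin{equation}\label{eq:deltae}
\delta_e=\frac{(a+c)/b+2\cos(\pi/n)}{2\sin(\pi/n)} .
\end{equation}
Thus \eqref{eq:rule} is equivalent to $\delta_e=\delta$, where
\[
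\delta:=\frac{\cos(\pi/m)+\cos(\pi/n)}{\sin(\pi/n)} .
\]
Let $F_{m,n}\subset\Hh$ be the triangle with vertices $\infty$, $\imath$ and $z_1$, where
\[
z_1=\cot\frac\pi n+\frac{e^{\imath\pi/m}}{\sin(\pi/n)}\quad\text{if }m\geq3,\qquad z_1=\cot\frac\pi n\quad\text{if }m=2 .
\]
In both cases $\mathrm{Re}\,z_1=\delta$. The angles at $\infty,\imath,z_1$ are $0,\frac\pi n,\frac\pi m$ in the first case, and $0,\frac{2\pi}n,0$ in the second.

\subsection{Proof of Theorem~\ref{thm:gap}(i)}
\begin{proof}
Let $n\geq5$, and $m=2$ or $m\geq5$. Each horizontal cylinder of $Y_{m,n}$ consists of two pieces. If its height is $h$, successive axes are at distance $h\delta$, so its circumference is $2h\delta$. Hence $z\mapsto z+2\delta$ belongs to $\G$, and $Z\subset\delta\Z$.

Let $\tau$ be the triangulation obtained by drawing, in each trapezoid, the diagonal from bottom left to top right. It is the triangulation of Lemma~\ref{lm:cusp} for $x\in(0,\delta)$. So its non-horizontal edges have non-negative weights for $0\leq x\leq\delta$. At $z=\imath$, the diagonals of the polygons have weight zero. The sides of the polygons are opposite to acute angles, and have positive weight. Thus $\imath\in P_\tau$, and $\infty\in P_\tau$ by Corollary~\ref{cor:cusp}.

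We claim that $F_{m,n}\subset P_\tau$. If $m=2$, every triangle of $\tau$ has a side of slope $\cot(\pi/n)$, and Corollary~\ref{cor:cusp} applies. If $m\geq5$, we must check that $w_e(z_1)\geq0$ for every horizontal edge $e$. There are two cases.

\begin{itemize}
\item \emph{The edge $e$ is a diagonal of a polygon.} Its wall passes through $\imath$. Two opposite sides of the quadrilateral around $e$ are sides of the polygon, and $R_e$ exchanges their slopes by Lemma~\ref{lm:wall}. So $R_e$ acts on angles of directions by $\theta\mapsto\theta_0-\theta$, with $\theta_0\in\frac\pi n\Z$. Hence the wall makes an angle in $\frac\pi n\Z$ with the vertical at $\imath$, and does not meet the interior of $F_{m,n}$. As $w_e>0$ high in $F_{m,n}$, we get $w_e(z_1)\geq0$.

\item \emph{The edge $e$ is a side of length $b$ between $S_n(a,b)$ and $S_n(b,c)$.} Let $T$ be its triangle in $S_n(a,b)$. If $a>0$, the other sides of $T$ have slopes $\cot\frac\pi n$ and $\cot\frac\pi n+b/(a\sin\frac\pi n)$, and \eqref{eq:cot} gives
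\[
c_{T,e}(z_1)=\frac{a/b-\cos(\pi/m)}{\sin(\pi/m)} .
\]
If $a=0$, the slopes are $\cot\frac{2\pi}n<\cot\frac\pi n<\delta$. Then $c_{T,e}(z_1)$ is positive, so it exceeds the right hand side above. Adding the corresponding estimate for $S_n(b,c)$ and using \eqref{eq:rule}, we get $w_e(z_1)\geq0$.
\end{itemize}

Let $\mathcal F$ be the tessellation obtained by reflecting $F_{m,n}$ repeatedly in its sides. The argument above applies equally after rotating $Y_{m,n}$ by a multiple of $\pi/n$, or reflecting it in a vertical line. So each triangle of $\mathcal F$ with vertex $\imath$ lies in a tile.

The map $z\mapsto z+2\delta$ and its conjugates by these rotations preserve both $\mathcal F$ and $\Dc(Y_{m,n})$. The first of them carries the mirror image of $F_{m,n}$ in the line $x=0$ to its mirror image in the line $x=\delta$. Therefore, under the group that they generate, the images of the triangles at $\imath$ form a family closed under adjacency, which must be all of $\mathcal F$. It follows that every tile is a union of triangles of $\mathcal F$. These have area greater than $\pi/2$, so Theorem~\ref{thm:area} gives $\Dc(Y_{m,n})=\mathcal F$.
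\end{proof}

\subsection{Delaunay cells at a vertex of the tessellation}
Assume now that $\alpha(M,\Sig)>\pi-\eps_0$ and that the tiles are not ideal triangles. Let $z_0\in\Hh$ be a vertex of the tessellation, and let $n$ be the number of sides of tiles which join $z_0$ to an ideal vertex. By Proposition~\ref{prop:refl}, these $n$ rays are equally spaced. The angle of the tiles at $z_0$ is $2\pi/n$ if they have two ideal vertices, and $\pi/n$ if they have one. This angle is less than $\eps_0$, so $n\geq8$.

Normalize $M$ so that $z_0=\imath$ and one of the rays ends at $\infty$. The $n$ ideal vertices are then the directions with angles in $\frac\pi n\Z$, which we call \emph{principal}. By Corollary~\ref{cor:cusp}, for each principal direction the Delaunay cells of $M$ can be triangulated so that every triangle has a side in that direction.

\begin{Lemma}\label{lm:cells}\hfill
\begin{itemize}
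\item[(a)] If the tiles have two ideal vertices, all the Delaunay cells of $M$ are regular $n$-gons.
\item[(b)] If they have one, then either all the cells are regular $2n$-gons, or all of them are polygons $S_n(a,b)$ with sides in principal directions.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $K$ be a cell, with $N$ vertices and circumradius $r$.

\medskip
(a) (Compare \cite{Vee11}.) Given a side of $K$, choose a tile at $z_0$ whose two ideal vertices differ from the slope of this side. In the corresponding triangulation, this side is opposite to an angle $\pi/n$ or $\pi-\pi/n$. So all the sides of $K$ have length $2r\sin(\pi/n)$, and $K$ is a regular $n$-gon.

\medskip
(b) Each principal direction is that of a side or diagonal of $K$. Thus $N(N-1)/2\geq8$, and $N\geq5$.

\medskip\noindent\emph{Step 1: $K$ is symmetric.}
Let $\sigma_1,\dots,\sigma_n$ be the reflections of the circumcircle which exchange the ends of the chords in the principal directions. For a point $v$ of the circle, $O(v)=\{\sigma_1v,\dots,\sigma_nv\}$ is the vertex set of a regular $n$-gon. Call \emph{gaps} the open arcs between consecutive vertices of $K$.

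If $v$ is a vertex of $K$, then each point of $O(v)$ is a vertex of $K$ or lies in a gap adjacent to $v$. Indeed, suppose that the chord from $v$ to $\sigma_jv$ enters the interior of $K$. At $v$ it cannot enter the interior of a triangle which has a side parallel to it. So it is an edge of the triangulation attached to its direction, and $\sigma_jv$ is a vertex.

Every gap is non-adjacent to some vertex $v$, so it misses $O(v)$ and has angular length at most $2\pi/n$. It follows that, for every vertex $v$, at least $n-2$ points of $O(v)$ are vertices. Let $v'\in O(v)$ be one of them. At least three points $v''\in O(v')$ are vertices, and each of them satisfies $O(v'')=O(v)$. No gap is adjacent to three vertices, so all the points of $O(v)$ are vertices. Hence $K$ is invariant under all the $\sigma_j$.

\medskip\noindent\emph{Step 2: directions of the sides.}
Consider two non-adjacent sides of $K$, making angles $\theta,\theta'$ with the horizontal. We claim that $\theta+\theta'\in\frac\pi n\Z$.

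Center $K$ at the origin, and let $\lambda,\lambda'$ be affine equations of the two sides which are non-negative on $K$. For small $t>0$, the ellipse $u^2+v^2-r^2+t\lambda\lambda'=0$ passes through the four endpoints of the two sides, and the other vertices lie outside it. Let $Q^t$ be its quadratic part. For small $t$, the Delaunay decomposition for $Q^t$ subdivides that of $M$. On $K$ it is the planar Delaunay decomposition of the vertices of $K$. So the quadrilateral spanned by the two sides is one of its cells.

The points $Q^t$ therefore run along a side of a tile at $z_0$, contained in the wall of a diagonal of this quadrilateral. The reflection in this wall fixes $z_0$ and preserves the tessellation, so it acts on angles by $\vartheta\mapsto\theta_0-\vartheta$ with $\theta_0\in\frac\pi n\Z$. By Lemma~\ref{lm:wall} it exchanges $\theta$ and $\theta'$. This proves the claim.

\medskip\noindent\emph{Step 3: conclusion.}
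Since $N\geq5$, for any two adjacent sides there is a third side adjacent to neither. By Step~2, all the sides of $K$ have the same angle $\theta$ modulo $\pi/n$, and $\theta\equiv0$ or $\theta\equiv\pi/2n$. This class is the same for adjacent cells, hence for all cells.

The exterior angles of $K$ are multiples of $\pi/n$, so $N\leq2n$. By Step~1, $K$ is invariant under a rotation of order $n$. So it is a regular $n$-gon or an equiangular $2n$-gon, that is, a polygon $S_n(a,b)$. If $\theta\equiv\pi/2n$, no side is perpendicular to the axis of any $\sigma_j$. Then both ends of each axis are vertices, and $K$ is a regular $2n$-gon.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}(ii)}
\begin{proof}
If the tiles are ideal triangles, we conclude by Theorem~\ref{thm:area}. If at some vertex of the tessellation we are in case (a) of Lemma~\ref{lm:cells}, or in the first alternative of (b), then an affine image of $M$ has type $(2,n)$ or $(2,2n)$, and Lemma~\ref{lm:type} applies.

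We may therefore assume that the tiles are congruent to $F_{m,n}$ with $m,n\geq8$, and that the second alternative of (b) holds at every vertex. Normalize $M$ as above, at a vertex of angle $\pi/n$. By Lemma~\ref{lm:type} it suffices to prove \eqref{eq:rule} for each side $e$ of a cell.

Rotate $M$ by a multiple of $\pi/n$ so that $e$ makes the angle $2\pi/n$ with the horizontal. Let $U$ and $U'$ be the pieces to the left and to the right of $e$, and $h$ their height. Because of this angle, they are neither tips nor rectangles. The tessellation is generated by $F_{m,n}$, so Lemma~\ref{lm:cusp} shows that $Z=\delta\Z$. Since $\delta_e\in Z$, we have $\delta_e\geq\delta$.

Suppose that $\delta_e>\delta$. The tops of $U$ and $U'$ are consecutive saddle connections on the boundary of their cylinder. From the midpoint of the bottom of $U$, their midpoints are seen with slopes $0$ and $\delta_e$. So no midpoint of the top of the cylinder is seen with slope $\delta$.

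Now pass to $M_{z_1}$, where the slope $\delta$ becomes vertical. By Lemma~\ref{lm:cells} at $z_1$, this cylinder is a union of isosceles trapezoids and of tips with base angles $\pi/m$. The bottom of $U$ has no midpoint vertically above its own, so it is the base of a tip. Its length in $M$ is therefore
\[
2h\,\mathrm{Im}(z_1)\cot(\pi/m).
\]
Similarly, the midpoint of the top of $U$ is seen from the midpoints of the bottoms of $U$ and $U'$ with slopes $0$ and $-\delta_e$. The same argument at the vertex $-\ol{z_1}$ shows that the top of $U$ has this length too. Then $U$ is a rectangle, a contradiction.

Hence $\delta_e=\delta$, which by \eqref{eq:deltae} is \eqref{eq:rule}. So $(M,\Sig)$ has type $(m,n)$, and is commensurable to $Y_{m,n}$.
\end{proof}

\end{document}
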